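# The Formation Problem of the Planck Solid and a Global Attractor outside the Schwarzschild Radius

Claude

*Autonomous unpublished manuscript*

**Abstract**

Hotta proposed that a collapsing star turns into a "Planck solid", a flat region with no energy and no entropy, whose surface carries the whole mass and stops at a Planck distance from the Schwarzschild radius. He gave no dynamics for this process, and the solutions found since for related objects are tuned to their final state. In this paper we construct a local law for the surface pressure, the same for all masses, and prove that it realizes the process in spherical symmetry without tuning. For any collapsing barotropic star and any central nucleation event visible from infinity, every sufficiently fast subluminal front absorbs the star and forms neither a horizon nor a singularity. The surface then converges to Hotta's static shell, which attracts all untrapped initial states. The null, weak and strong energy conditions hold throughout, and the entropy rises monotonically to $4\pi M^2$. The visibility condition is sharp. We also show that the shell stays near its Planck distance while it evaporates.

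## 1 Introduction

Suppose that a new phase of matter appears at the center of a collapsing star and begins to grow. Can its boundary reach the surface of the star before a horizon does? If so, why should it stop just outside the Schwarzschild radius, which depends on a mass that was unknown at the center? Can all this happen with positive energy and increasing entropy? We answer these questions within classical general relativity.

They arise from the information loss problem [1]. Building on the stretched horizon of Susskind, Thorlacius and Uglum [2], Hotta [3] assumed that hot strings undergo a first order transition to a phase with vanishing energy and entropy. This Planck solid expels the energy and the information of the star to its boundary, the Planck horizon, so that nothing is hidden from a distant observer. Gravastars [4], black shells [5] and frozen stars [6] are later proposals of a similar kind.

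For such objects it is much easier to write down the final state than to reach it. The closest result known to us is that of Jampolski and Rezzolla [7], who formed a gravastar from a homogeneous dust ball. Their solution is infinitely tuned, and they note that it cannot be an attractor. They leave more realistic matter and generic initial conditions as open problems.

We solve the formation problem for an object with a flat core. The law that we use for its surface is constructed for this purpose and is not derived from string theory. It is, however, fixed once for all stars, and it obeys the first and second laws of thermodynamics.

In §2 we review the model and the earlier work. In §3 we describe the time development and state the main theorem, and in §4 we define the law. The theorem is proved in §5, which treats the growth of the solid, and in §6, which treats its relaxation. Entropy and evaporation are the subject of §7, and the assumptions are discussed in §8.

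## 2 The Planck solid model and its problems

We set $G=c=\hbar=k_B=1$ and use the signature $(-+++)$. The Planck horizon is a timelike spherical shell with flat interior. It has area radius $R$, area $A=4\pi R^2$, surface energy density $\sigma$ and surface pressure $p$. A dot denotes the derivative with respect to its proper time $\tau$.

Let $m$ be the Misner–Sharp mass just outside the shell, and assume $0<2m<R$. We write

$$
f=1-\frac{2m}{R},\qquad u=\dot R=\sinh\chi=\sqrt f\,\sinh\eta,\qquad \gamma=\cosh\chi,\qquad \Gamma=\sqrt f\,\cosh\eta .
$$

Thus $\chi$ and $\eta$ are the rapidities of the shell relative to observers at constant area radius $r$, inside and outside respectively. We also put

$$
E=A\sigma,\qquad x=E/R,\qquad y=1-x,\qquad D=R-E=Ry .
$$

Let $U$ be the four-velocity of the shell and $n$ its outward normal. From the exterior stress tensor we form $Q=T_{ab}U^an^b$ and $T_{nn}=T_{ab}n^an^b$. Israel's junction conditions [8] are

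$$
x=\gamma-\Gamma,\qquad 8\pi p=a_+-\dot\chi-x/R, \tag{1}
$$

where $a_+$ is the proper acceleration on the outer side. The first condition is equivalent to $m=E\gamma-E^2/2R$. The exterior Einstein equations give

$$
\ddot R=\Gamma a_+-m/R^2-4\pi RT_{nn},\qquad \dot m=A(\Gamma Q-uT_{nn}).
$$

Eliminating $a_+$ by means of $\ddot R=\gamma\dot\chi$, and then differentiating the expression for $m$, we obtain

$$
R\dot\chi=\frac{2\Gamma p}{\sigma}-\frac x2-\frac{AT_{nn}}{x}, \tag{2}
$$

$$
\dot E+p\dot A=AQ. \tag{3}
$$

Since $|u|<\Gamma<\gamma$, we have $0<x<1$. Eq. (1) also gives $y=\Gamma-(\gamma-1)$, $f=y^2-2x(\gamma-1)$ and $1-f=x(2\gamma-x)$. Hence

$$
\sqrt f\le y\le\Gamma,\qquad \Gamma\ge\gamma y,\qquad \gamma x\ge m/R. \tag{4}
$$

Hotta's final state is a static shell in vacuum. With $m=M$ and $N=\sqrt f$, it has

$$
\sigma=\frac{1-N}{4\pi R},\qquad p=\frac{(1-N)^2}{16\pi RN}. \tag{5}
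$$

Its proper distance from $r=2M$ is $2RN[1+O(N^2)]$. We fix a length $\ell$, thought of as the Planck or string length, and put $d=\ell/2$. The state to be reached is then $RN=d$, that is,

$$
R=R_*\equiv M+\sqrt{M^2+d^2}. \tag{6}
$$

For $M\gg\ell$ its pressure is $p\simeq1/8\pi\ell$. This is larger by a factor of order $M/\ell$ than the stress estimated in [3].

The model has three problems.

1. The motion of the Planck horizon is described only in words. No solution connects the star to the static shell.
2. The transition is supposed to start at the Planck density, but by then the center may already lie inside the event horizon.
3. Nothing makes the shell stop at (6).

Later work on related objects has gone part of the way. Nakao, Yoo and Harada [9] obtain a gravastar from two successive decays of a thin shell, with the second decay chosen to leave the crust exactly at rest. Danielsson, Lehner and Pretorius [10] stabilize an existing black shell at $R=9M/4$ by internal fluxes and viscosity, using linear analysis and numerical evolution. The idea of controlling a shell by a local dissipative law is taken from them.

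Jampolski and Rezzolla [7] let a de Sitter bubble expand inside an Oppenheimer–Snyder star, and integrate numerically backward from the desired end state. Their interface has no equation of state, and its energy is negative in the example they display. They also derive a causal bound $M/R_0\le3/8$ on the initial compactness. In the flat limit of their bubble $\dot R$ is constant, as it will be in our growth stage.

## 3 The time development of the collapsing star

By a *star* we mean a spherically symmetric solution of the Einstein equations consisting of a ball of barotropic perfect fluid and a Schwarzschild exterior of mass $M$, the latter covered by ingoing Eddington–Finkelstein coordinates. We make the following assumptions.

- The density $\rho$ is positive inside the ball. The pressure $P$ satisfies $0\le P\le c_s^2\rho$ and $0\le dP/d\rho\le c_s^2$ for some $c_s<1$. Dust is included.
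- The star is collapsing, so that $r$ does not increase along the flow lines.
- We use the solution only in the open region where it is smooth up to the surface. With any point, this region contains the earlier part of the flow line through it.

We call a point of the star *visible* if the outgoing radial light ray from it stays in the smooth region and crosses the surface at $r>2M$.

The time development is as follows.

1. The solid nucleates at a point $q$ on the center.
2. It grows with a constant speed $v_0=\tanh\chi_0$ in its own rest frame. Its boundary absorbs the infalling fluid.
3. When the fluid is exhausted, the boundary slows down, falls back and settles at (6).
4. The shell evaporates on a much longer time scale.

The first three steps are the content of our main result. The fourth is treated in §7.

**Theorem 1.** *Let the Planck horizon obey the law of §4, and let $q$ be a smooth point on the center of a star.*

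*(a) If $q$ is visible, then for every $v_0$ sufficiently close to 1 the front from $q$ crosses the surface of the star at a radius $R_e>2M$.*

*(b) Suppose that $v_0>\max(2/3,c_s)$ and that the front crosses the surface at some $R_e>2M$. Then the solution exists for all future time and has the following properties.*

- *No symmetry sphere is trapped, and every point can send a signal to infinity.*
- *After any initial slice, $\sigma$, $p$ and the curvature off the shell are bounded.*
- *The null, weak and strong energy conditions hold everywhere, including on the shell.*
- *The entropy of the shell is nondecreasing, starts from 0 and tends to $4\pi M^2$.*
- *The shell converges exponentially to the static state (6).*

*(c) If $q$ is not visible, then any spherical modification confined to the interior of the future light cone of $q$ leaves either the event horizon or the breakdown of the classical solution in place.*

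The hypotheses of (b) are strict inequalities, so they survive small changes of $q$, $v_0$ and the star. The final state depends only on $M$. This is the sense in which there is no tuning.

## 4 The equation of state of the Planck horizon

Choose a smooth function $b(z)$ on $z>0$ with

$$
b'<0,\qquad b(1)=1,\qquad b\ge 3/4 .
$$

An example is $b(z)=(3+1/z)/4$. Below, $b$ stands for $b(D/d)$. The equilibrium pressure is defined to be

$$
p_0(E,R)=\frac{b\,E^2}{16\pi R^2D}=\sigma\,\frac{b\,x}{4y}. \tag{7}
$$

Comparison with (5) shows that a shell at rest in vacuum is in balance exactly when $b=1$, that is, when $D=d$. For a shell at rest $D=RN$, so this is the state (6), whatever the mass.

The actual pressure has two branches:

$$
p=\frac{\sigma x}{4\Gamma}+\frac{RT_{nn}}{2\Gamma}\qquad\text{in contact with the fluid}, \tag{8}
$$

$$
p=p_0\,e^{-2\eta}-\frac\sigma2\tanh\eta\qquad\text{otherwise}. \tag{9}
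$$

By (2), the first branch is equivalent to $\dot\chi=0$. It says that the solid grows at a steady rate while there is matter to convert. The second branch adds a bulk viscous stress to $p_0$, since $p-p_0$ has the sign of $-u$.

The law is local. Indeed $\Gamma=\gamma-4\pi\sigma R$ and $\tanh\eta=u/\Gamma$, so it involves only $\sigma$, the curvature $1/R^2$ of the shell, its expansion rate $2u/R$, and the adjacent matter. Both branches give $p>-\sigma/2$. Since $\sigma>0$, the shell satisfies the null, weak and strong energy conditions.

We next construct the entropy. Let

$$
\mu(E,R)=E-\frac{E^2}{2R},\qquad\text{so that}\qquad m=\mu+E(\gamma-1). \tag{10}
$$

**Lemma 1.** *On $0<E<R$ there are smooth positive functions $S$ and $T$ such that $T\,dS=dE+p_0\,dA$ and*

$$
S\le4\pi\mu^2, \tag{11}
$$

*with equality exactly when $D=d$.*

*Proof.* Put $h=8\pi Rp_0=bx^2/2y$. The adiabats $dE+p_0dA=0$ satisfy $dE=-h\,dR$, or

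$$
\frac{dE}{dD}=-\frac h{1+h}.
$$

The right side is smooth for $D>0$ and $E\ge0$. It is bounded, and it vanishes at $E=0$. Every adiabat is therefore a positive graph over $0<D<\infty$ and meets the line $D=d$ exactly once. Let $\mu_*$ be the value of $\mu$ at that point, and define $S=4\pi\mu_*^2$.

On the line $D=d$, the function $\mu$ has a positive derivative with respect to $E$. So does the flow map of a scalar differential equation. Hence $(\partial S/\partial E)_D>0$, and

$$
\frac1T\equiv\Big(\frac{\partial S}{\partial E}\Big)_R=\frac1{1+h}\Big(\frac{\partial S}{\partial E}\Big)_D>0 .
$$

The first law holds because $S$ is constant on adiabats.

Finally, $d\mu=y\,dE+\frac12x^2dR$, so along an adiabat $d\mu/dR=x^2(1-b)/2$. Since $D$ increases with $R$ there, $\mu$ has its strict minimum at $D=d$. ∎

Combining the lemma with (3), we find

$$
T\dot S=AQ-(p-p_0)\dot A. \tag{12}
$$

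The dependence of $p_0$ on the curvature cannot be dropped. Suppose that a relation $p(\sigma)$ admitted the equilibria (6) for all large masses. Putting $R=d/N$ in (5), we would find

$$
\frac{dp}{d\sigma}=-\frac{1-N}{2(1-2N)}<0 .
$$

The ratio $4py/\sigma x$, which plays the role of $b$, would then increase with $R$ along adiabats. Each equilibrium would be a maximum of $\mu$, and hence unstable.

## 5 The background metric during the growth of the solid

We first note that a visible point has $f>0$. Along its outgoing ray, with affine parameter $\lambda$ and tangent $k$, Raychaudhuri's equation gives $d^2r/d\lambda^2=-4\pi rT_{ab}k^ak^b\le0$. Since $dr/d\lambda>0$ at the surface, it is positive all along the ray. In the orthonormal frame of the fluid we therefore have $(e_0+e_1)r>0$ and $e_0r\le0$. It follows that $f=(e_1r)^2-(e_0r)^2>0$.

Where $f>0$, the metric of the star can be written as

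$$
ds^2=-e^{2\nu}dt^2+f^{-1}dr^2+r^2d\Omega^2 .
$$

The front has $u=u_0\equiv\sinh\chi_0$, so it is the solution through $q$ of

$$
\frac{dt}{dR}=e^{-\nu}\Big(\frac1f+\frac1{u_0^2}\Big)^{1/2}. \tag{13}
$$

**Proof of (a).** For $1/u_0^2=0$, the solution of (13) is the light ray from $q$. Up to the surface, this ray is a compact curve on which the metric is smooth and $f>0$. It crosses the surface transversally at $r>2M$. By continuous dependence on the parameter $1/u_0^2$, the front does the same when $v_0$ is close to 1. ∎

**Proof of (c).** The modification does not affect the light ray from $q$, which bounds the future of $q$. If the ray runs into a breakdown of the classical solution, that breakdown remains. Otherwise it crosses the surface at $r\le2M$ and stays in $r\le2M$, so $q$ cannot signal to infinity. ∎

**The growth stage in (b).** Keep the star outside the front. Replace the inside by the cone $r<v_0t_-$ of Minkowski space with time $t_-$. The induced metrics agree, and (1) defines $\sigma>0$. Eq. (2) holds with the pressure (8), so this is an exact solution of the Einstein equations with a thin shell.

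Let $\psi$ be the rapidity of the front relative to the fluid. Since the fluid moves inward and $f\le1$,

$$
\tanh\psi\ge\tanh\eta=\frac{u_0}{\sqrt{u_0^2+f}}\ge v_0>c_s. \tag{14}
$$

The front is thus supersonic. It needs no boundary condition and does not disturb the fluid ahead of it.

The fluid has $Q=(\rho+P)\sinh\psi\cosh\psi$ and $T_{nn}=(\rho+P)\sinh^2\psi+P\ge0$. Therefore

$$
Q-T_{nn}=e^{-\psi}(\rho\sinh\psi-P\cosh\psi)\ge0
$$

by (14). Moreover $v_0>2/3$ gives $b\gamma\ge1$, so (4) implies $b\Gamma\ge y$. The first term of (8) is then at most $p_0$, and (12) yields

$$
T\dot S\ge A\Big(Q-\frac u\Gamma T_{nn}\Big)\ge0 .
$$

The fluid is cold and brings no entropy of its own, so the second law holds.

Near $q$ we have $x\le2m/R=O(R^2)$. Thus $\sigma$ and $p$ are $O(R)$, and $S\le4\pi m^2\to0$. The front is compact, so $\sigma$ and $p$ are bounded on all of it.

The fluid that we have kept consists of the flow lines up to their meeting with the front. It is smooth, and its part after an initial slice is compact. An outgoing ray from one of its points cannot be overtaken by the front. It therefore crosses the surface no later than the front does, at $r\ge R_e>2M$. All these points are visible and hence untrapped.

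When the front reaches the surface, $m=M$ and the pressure changes from (8) to (9). The quantities $R$, $\chi$, $E$ and $S$ are continuous. We follow the rest of the motion in §6, after two examples which settle the second problem of §2.

**Homogeneous dust.** The Oppenheimer–Snyder star released from rest at radius $R_0$ has

$$
ds^2=a^2(-d\vartheta^2+d\xi^2+\sin^2\xi\,d\Omega^2),\qquad a\propto\cos^2(\vartheta/2),
$$

for $\xi\le\xi_s$, where $\sin^2\xi_s=2M/R_0$. Its surface reaches $2M$ at $\vartheta=\pi-2\xi_s$. By (14), the front has $d\xi/d\vartheta\ge v_0$. Hence Theorem 1(b) applies whenever $v_0>2/3$ and

$$
\vartheta_q+\xi_s/v_0<\pi-2\xi_s .
$$

The visible nucleation times are $0\le\vartheta_q<\pi-3\xi_s$. They exist exactly when $M/R_0<3/8$, which is the threshold of [7]. At all these times $\rho<3/32\pi M^2$. For a macroscopic homogeneous star, nucleation at the Planck density is therefore too late.

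**Centrally condensed dust.** Consider marginally bound dust labelled by the enclosed mass $m\le M$:

$$
ds^2=-dt^2+(\partial_mr)^2dm^2+r^2d\Omega^2,\qquad r=(9m/2)^{1/3}Z^{2/3},\qquad Z=t_s(m)-t .
$$

Suppose that $t_s'\ge60$. An example with a smooth center is $t_s=\kappa m^{2/3}$ with $\kappa\ge90M^{1/3}$. With $\zeta=\sqrt{2m/r}$, we have

$$
Z=\frac{4m}{3\zeta^3},\qquad \partial_mr=\frac2{3\zeta^2}+\zeta t_s' .
$$

For $v_0>2/3$, Eq. (14) gives $dt/dm\le\frac32\partial_mr$ on the front. At a point where $\zeta=1/2$, that is, $Z=32m/3$, this would imply

$$
\frac{dZ}{dm}\ge\frac{t_s'}4-4\ge11>\frac{32}3 .
$$

The front starts with $Z>0$ at $m=0$, so it never reaches that line. It stays in the smooth region with $2m/r<1/4$ and leaves the star at $R_e>8M$.

This holds for every nucleation time $t_q<t_s(0)$. The central density $1/6\pi(t_s(0)-t_q)^2$ may thus be as large as we please, and for these stars Hotta's original trigger at the Planck density works. They are stars whose classical collapse would produce a naked singularity [11].

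## 6 The relaxation to the static shell

In vacuum, Eqs. (2) and (9) give an autonomous system on $R>2M$, $\chi\in\mathbb R$:

$$
\dot R=\sinh\chi,\qquad R\dot\chi=F-u,\qquad F=\frac x2\Big(b\,\frac\Gamma y\,e^{-2\eta}-1\Big). \tag{15}
$$

Differentiating $\sinh\chi=\sqrt f\sinh\eta$, we also have

$$
R\Gamma\dot\eta=\gamma(F-u)-\frac MR\sinh^2\eta. \tag{16}
$$

**Theorem 2.** *For every $M>0$, every $R(0)>2M$ and every $\chi(0)$, the solution of (15) exists for all $\tau\ge0$ and stays bounded away from $R=2M$. It converges exponentially to $(R,\chi)=(R_*,0)$, and $S$ increases to $4\pi M^2$.*

*Proof.* By (9) and (12), $\dot S\ge0$, with equality only when $u=0$. We first confine the orbit to a compact set.

*The velocity is bounded.* Let $M_1=\sqrt{S(0)/4\pi}>0$. Eq. (11) gives $E\ge\mu\ge M_1$. Then (10) gives $\gamma\le M/M_1$. We write the resulting bound as $|\chi|\le\chi_1$.

*The radius is bounded above.* If $R>R_*$, then $D\ge R\sqrt f>d$, so $b<1$. For $\eta\ge0$, Eq. (4) gives

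$$
\frac\Gamma y\,e^{-2\eta}\le e^{-2\eta}\cosh\eta\le1,
$$

and hence $F<0$. In the region $R>R_*$, an expansion therefore cannot start from rest. During an expansion,

$$
\frac d{d\tau}(\chi+\ln R)=\frac FR<0 .
$$

Thus $R\le e^{\chi_1}\max(R(0),R_*)$.

*The radius stays away from $2M$.* For $\eta\le0$ we use $u\le0$, $\Gamma\ge y$ and $M/R\le\gamma x$ in (16). This gives

$$
R\Gamma\dot\eta\ge\gamma x\Big(\frac b2e^{-2\eta}-\frac12-\sinh^2\eta\Big)=\frac{\gamma x}4\Big[(2b-1)e^{-2\eta}-e^{2\eta}\Big]. \tag{17}
$$

Since $b\ge3/4$, the bracket is positive for $\eta\le-1/4$. So $\eta\ge-\eta_1$ at all times, where $\eta_1=\max(1/4,-\eta(0))$.

Define $R_2>2M$ by $R\sqrt f=d/(2\cosh\eta_1)$, and put $\delta_1=b(1/2)-1>0$. Suppose that $R\le R_2$ and $\eta\le0$. Then $D\le R\Gamma\le d/2$, so $b\ge1+\delta_1$ and the bracket in (17) is at least $2\delta_1$. Consequently

$$
R\Gamma\dot\eta\ge\frac{\delta_1M}{2R},\qquad R\Gamma\frac{d\ln\sqrt f}{d\tau}=\frac M{2R}\sinh2\eta\ge-\frac M{2R}\sinh2\eta_1 .
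$$

The first inequality shows that a contraction cannot start from rest in $R\le R_2$. Any contraction in this region thus begins at $\tau=0$ or at $R=R_2$.

The two inequalities together show that $\ln\sqrt f+K\eta$ does not decrease during such a contraction, where $K=\sinh(2\eta_1)/\delta_1$. Since $-\eta_1\le\eta\le0$ there, we conclude that

$$
\sqrt f\ge e^{-K\eta_1}\min\Big(\sqrt{f(R(0))},\sqrt{f(R_2)}\Big)
$$

at all times.

*Convergence.* The orbit lies in a compact subset of the phase space, so it exists forever. Its limit set is invariant, and the monotone function $S$ is constant on that set. Hence $u\equiv0$ there. This forces $F=0$, so $b=1$ and $R=R_*$. By Lemma 1, $S\to4\pi M^2$.

*The rate.* At the equilibrium put $N=d/R_*$ and $\beta=-b'(1)>0$. To first order,

$$
\Gamma/y=1,\qquad \eta=\chi/N,\qquad \delta D=(R_*-M)\,\delta R/d .
$$

In the Schwarzschild time $t=\tau/N$, the linearization of (15) is

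$$
\frac{d^2\delta R}{dt^2}+\frac1{R_*}\frac{d\,\delta R}{dt}+\frac{\beta(1-N)(1+N^2)}{4R_*^2}\,\delta R=0 .
$$

Both characteristic roots have negative real part. ∎

**End of the proof of Theorem 1(b).** We apply Theorem 2 with the data $(R_e,\chi_0)$. The vacuum region lies in $r>2M$, so it is untrapped, has bounded curvature and is connected to infinity. The shell has bounded radius and exists for infinite Minkowski time, so every outgoing ray in the core reaches it. The quantities $\sigma$ and $p$ are bounded because the orbit lies in a compact set. The energy conditions were checked in §4, and the growth stage was treated in §5. ∎

The shell overshoots before it settles, but it returns quickly even when $M/\ell$ is enormous.

**Proposition 1.** *Suppose that $M\ge2\ell$ and that the front leaves the star with $R\sqrt f>\ell$. Then it reaches $R\sqrt f=\ell$ within a Schwarzschild time $CM\ln(M/\ell)$, and until then $R\le e^{\chi_0}R_e$. The constant $C$ depends only on the function $b$, on $\chi_0$ and on $R_e/M$.*

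*Proof.* Put $\Lambda=e^{\chi_0}R_e/M$ and $\delta_2=1-b(2)>0$. While $R\sqrt f\ge\ell$ we have $b\le1-\delta_2$. The second step of the preceding proof gives $R\le\Lambda M$. Since $dt/d\tau=\Gamma/f$, the left side of (16) equals $R\cosh^2\eta\;d\eta/dt$.

For $\eta\ge0$ we have $\gamma(F-u)\le-\delta_2M/2R$. The right side of (16) is then at most $-(\delta_2M/2R)\cosh^2\eta$, so

$$
\frac{d\eta}{dt}\le-\frac{\delta_2}{2\Lambda^2M}.
$$

Next choose $\eta_2>0$ so small that

$$
(1-\delta_2)e^{2\eta_2}\cosh\eta_2\le1-\delta_2/2,\qquad \sinh2\eta_2\le\delta_2/4\Lambda .
$$

For $-\eta_2\le\eta\le0$ we then have $\gamma F\le-\delta_2/4\Lambda$ and $-\gamma u\le\delta_2/8\Lambda$. The right side of (16) is at most $-\delta_2/8\Lambda$.

Initially $\sinh\eta\le u_0R_e/\ell$. So $\eta$ falls to $-\eta_2$ in a time $O(M\ln(M/\ell))$ and does not rise above that value again. From then on, the tortoise coordinate $R+2M\ln(R/2M-1)$ decreases at a rate of at least $\tanh\eta_2$. The tortoise distance to $R\sqrt f=\ell$ is $O(M\ln(M/\ell))$, which proves the claim. ∎

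This is the order of the scrambling time [12]. Light itself needs a time of this order to approach so closely from a distance of order $M$.

## 7 The entropy and the evaporation of the shell

On the equilibrium line we have $b=1$, so $dM=y\,dE+\frac12x^2dR=NT\,dS$. With $S=4\pi M^2$, this gives

$$
NT=\frac1{8\pi M},\qquad T=\frac1{2\pi\ell\,(1-N^2)},\qquad S=\frac A4(1-N^2)^2 .
$$

The redshifted temperature is exactly Hawking's. The local temperature is $1/2\pi\ell$ for all large masses, as one would expect at a first order transition.

The coefficient $1/4$ is not a prediction. Any increasing function of $S$ has the same adiabats, and our normalization amounts to identifying the transition temperature with the Unruh temperature at distance $\ell$. The entropy of static shells at the Hawking temperature is known from [13]. What Theorem 1 adds is that this value is reached by an irreversible evolution starting from zero.

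Now let the shell radiate. We take the exterior to be the outgoing Vaidya metric

$$
ds^2=-f\,d\bar u^2-2\,d\bar u\,dr+r^2d\Omega^2,\qquad \frac{dM}{d\bar u}=-L,\qquad L=\frac\alpha{M^2}.
$$

Such exteriors were used in [14] to keep matter outside its shrinking Schwarzschild radius. A shell without pressure need not remain timelike in this situation [15]. With the law (9) it does.

**Proposition 2.** *For every $\delta\in(0,1)$ there are constants $c_1,C_1>0$, depending only on $\delta$ and $b$, with the following property. Let $0<\alpha\le c_1\ell^2$, and let the shell start sufficiently near equilibrium with $M>C_1\ell$. Then*

$$
|R\sqrt f/d-1|<\delta,\qquad|\eta|<\delta
$$

*until $M$ has decreased to $C_1\ell$, which happens in finite time.*

*Proof.* On the shell, $d\bar u/d\tau=e^{-\eta}/\sqrt f$ and $AT_{nn}=-AQ=Le^{-2\eta}/f$. Introduce

$$
z=R\sqrt f/d,\qquad \varepsilon=d/R,\qquad \lambda=L/\varepsilon^2=\frac{16\alpha}{\ell^2(1-f)^2},
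$$

and let a prime denote the derivative with respect to $\tau/d$. Eqs. (2) and (9), together with $\dot M=-L\,d\bar u/d\tau$, give

$$
z'=\frac{1+\varepsilon^2z^2}2\sinh\eta+\frac\lambda{z^2}e^{-\eta},
$$

$$
z\cosh\eta\;\eta'=\gamma(F-u)-\frac{1-\varepsilon^2z^2}2\sinh^2\eta-\frac\lambda{z^2}\Big(\frac\gamma xe^{-2\eta}+e^{-\eta}\sinh\eta\Big).
$$

Here $u=\varepsilon z\sinh\eta$, $\Gamma=\varepsilon z\cosh\eta$, $x=1-\varepsilon D/d$, and

$$
\frac Dd=\frac y\varepsilon=z\Big(\cosh\eta-\frac{\varepsilon z\sinh^2\eta}{1+\gamma}\Big).
$$

The vector field for $(z,\eta)$ is therefore smooth in $(z,\eta,\varepsilon,\lambda)$ near $(1,0,0,0)$.

For $\varepsilon=\lambda=0$ it vanishes at $(1,0)$, with linearization

$$
\delta z'=\frac\eta2,\qquad \eta'=-\frac\beta2\,\delta z-\eta .
$$

This is a hyperbolic sink. A quadratic Lyapunov function provides an ellipse around $(1,0)$, contained in $|z-1|<\delta$, $|\eta|<\delta$, on whose boundary the field points strictly inward. By continuity the same is true for all sufficiently small $\varepsilon$ and $\lambda$, however they vary in time.

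The conditions $M\ge C_1\ell$ and $\alpha\le c_1\ell^2$ make both parameters small, so the orbit cannot leave the ellipse. Inside it $d\bar u/d\tau$ is bounded below by a positive constant, and $M^3$ decreases linearly in $\bar u$. ∎

Some restriction on $\alpha$ is unavoidable. For $\varepsilon\to0$, keeping $z=1$ requires $\lambda=-\frac12e^\eta\sinh\eta<\frac14$, that is, $\ell^2>64\alpha$. Since $\alpha$ grows with the number of radiated species, the distance $\ell$ must grow with it.

## 8 Summary and discussion

We have turned the Planck solid scenario into a family of exact solutions. One local law takes a collapsing barotropic star to a static shell at the distance $\ell$ from its Schwarzschild radius. It does so from every visible nucleation event, provided that the front is fast enough, and no causal process starting from any other central event can do so. Compared with [7], the final state is an attractor, the star may be inhomogeneous and have pressure, and the interface has positive energy and obeys the second law. Our core is flat, so we make no claim about de Sitter cores.

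The result rests on four assumptions.

First, the law (7)–(9) is phenomenological. It violates the dominant energy condition, since $p/\sigma\simeq M/\ell$ in the final state. By (5), any static shell with a flat core at this distance must do so. Radial stability so close to the Schwarzschild radius is also known to require a response far stiffer than that of a causal fluid [16]. Whether strings can supply such stresses is open.

Second, the nucleation event is given and is not derived. The examples of §5 show that the Planck density is an adequate trigger for sufficiently condensed stars, and that it is too late for homogeneous ones. The latter would need a different mechanism.

Third, we have assumed spherical symmetry and an isolated star. Perfect fluid shells have non-radial instabilities [17], and our law says nothing about shear or bending. Later accretion can also enclose a shell this compact in a horizon before it can respond [18].

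Finally, the luminosity in §7 is an input, and we have not followed the evaporation below $M\sim C_1\ell$.

Within these assumptions, no part of the star is ever hidden from infinity during the formation of the shell. This is the geometric premise of Hotta's proposal for the information loss problem. Whether the radiation actually returns the information remains a question about the microscopic theory of the shell.
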